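\documentclass[a4paper]{amsart}
\usepackage{amssymb,bbm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\def\er{{\mathbb R}}
\def\Ex{{\mathbb E}}
\def\ve{\varepsilon}
\def\ind{\mathbbm{1}}
\newcommand*{\Log}{\operatorname{Log}}
\newcommand*{\Cov}{\operatorname{Cov}}
\newcommand*{\supp}{\operatorname{supp}}

\begin{document}

\title[Gaussian matrices with dependent entries]{Operator $\ell_p\to\ell_q$ norms of Gaussian matrices with dependent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2<q<\infty$. We determine the $\ell_p^n\to\ell_q^m$ norm of a Gaussian matrix assuming only that its entries are independent inside each row and inside each column. If the entries have variances $a_{ij}^2$, the expected norm equals
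\[
\max\Bigl\{\|g\|_{p^*}\max_i\|(a_{ij})_j\|_{p^*},\ \|g\|_q\max_j\|(a_{ij})_i\|_q\Bigr\}
\]
up to a factor $1+\ve$ and an error of the order of $\sqrt{\log(mn)}$ times the weak standard deviation. We also prove a dimension-free bound which, for independent entries, is the estimate conjectured by Gu\'edon, Hinrichs, Litvak, and Prochno and proved by Lata{\l}a and Strzelecka. The results cover weighted Toeplitz, Hankel, and circulant matrices. They show that independent entries are the worst case exactly when $1/p-1/q\ge1/2$, and they characterize bounded Gaussian convolution operators on every countable group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_{ij})_{i\le m,j\le n}$ be a centered Gaussian matrix, i.e., a matrix with jointly Gaussian entries of mean zero, and let $p\le2\le q$. We ask which features of the covariance of $X$ determine the size of
\[
\|X\|_{p\to q}=\sup\bigl\{\langle Xx,y\rangle\colon x\in B_p^n,\ y\in B_{q^*}^m\bigr\}.
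\]
Here $1/q+1/q^*=1$ and $B_p^n$ is the unit ball of $\ell_p^n$.

For independent entries the answer is known. Given $A=(a_{ij})$, put $G_A=(a_{ij}g_{ij})$ with iid standard Gaussians $g_{ij}$, and
\[
D_1=\max_i\|(a_{ij})_j\|_{p^*},\qquad D_2=\max_j\|(a_{ij})_i\|_q,\qquad D=\max\{D_1,D_2\}.
\]
Lata{\l}a and Strzelecka \cite{LS} proved that, up to constants depending on $p$ and $q$,
\begin{equation}\label{eq:LS}
\Ex\|G_A\|_{p\to q}\sim D_1+D_2+\Ex\max_{i,j}|a_{ij}g_{ij}|.
\end{equation}
This was conjectured in \cite{GHLP}, and the spectral case $p=q=2$ goes back to \cite{BvH,LvHY}. The conjectures of \cite{APSS} on the remaining exponents are settled in the recent preprint \cite{PT}, and \cite{BMM} proposes a proof of the optimal dependence on $p$ and $q$.

Correlated entries are much less understood. For the spectral norm there is the noncommutative Khintchine inequality \cite{LPP}. Its logarithmic factor disappears if the covariance matrix of all $mn$ entries has small operator norm \cite{BBvH}. These are spectral arguments, and no full substitute is known for other exponents; see \cite{BGJLR} for a discussion. Moreover, the smallness condition fails in many basic models. The Toeplitz matrix $(g_{i-j})_{i,j\le n}$ has rows and columns of length about $\sqrt n$, but its spectral norm is of order $\sqrt{n\log n}$ (cf.\ \cite{Me}).

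We show that the picture is simpler when $p<2<q$. Call a centered Gaussian matrix \emph{line-independent} if the entries of each row are independent and the entries of each column are independent. Entries which share neither a row nor a column may be correlated in any way. For example, $(a_{ij}g_{\chi(i,j)})$ is line-independent whenever $\chi$ is injective on every row and every column. The choices $\chi(i,j)=(i,j)$, $\{i,j\}$, $i-j$, $i+j$, and $ij^{-1}$ (in a finite group) give independent, symmetric, Toeplitz, Hankel, and group circulant matrices, with arbitrary weights $a_{ij}$.

We need some notation. We write $f\lesssim h$ if $f\le Ch$, where $C$ always denotes a constant depending only on $p$ and $q$, and $f\sim h$ if $f\lesssim h\lesssim f$. Let $\Log x=\max\{1,\ln x\}$, $\Log0=1$, $[m]=\{1,\dots,m\}$, and $\gamma_r=(\Ex|g|^r)^{1/r}$ for a standard Gaussian $g$. By $X_{I,J}$ we denote the submatrix with rows $I$ and columns $J$. The \emph{weak standard deviation} of $X$ is
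\[
\sigma_*(X)=\sup_{x\in B_p^n,\,y\in B_{q^*}^m}\bigl(\Ex\langle Xx,y\rangle^2\bigr)^{1/2}.
\]
Unless stated otherwise, $1<p<2<q<\infty$, and
\[
c=\min\{1-p/2,\ 1-q^*/2\}.
\]

\begin{thm}\label{thm:main}
Let $X$ be line-independent with $\Ex X_{ij}^2=a_{ij}^2$, and let $M=\max\{\gamma_{p^*}D_1,\gamma_qD_2\}$. Then for every $\ve\in(0,1]$,
\[
M-C\max_{i,j}|a_{ij}|\le\Ex\|X\|_{p\to q}\le(1+\ve)M+C\ve^{-4/c}\sigma_*(X)\sqrt{\Log(mn)}.
\]
\end{thm}

The parameter $\sigma_*$ is automatically small. We shall see in Lemma~\ref{lem:basic} that
\begin{equation}\label{eq:weak}
\begin{gathered}
\sigma_*(X)\le2D^{1-c/2}\max_{i,j}|a_{ij}|^{c/2},\\
\sigma_*(X)\le\max_{i,j}|a_{ij}|\quad\text{if }\ 1/p-1/q\ge1/2.
\end{gathered}
\end{equation}
Thus, when no entry is dominant, the norm is asymptotically attained on a single row or column, regardless of the correlations. We are not aware of a result with this exact constant even for $G_A$ with a general variance profile. For iid entries a localization of this kind was found by Chen and Sen \cite{CS}.

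The dimension can be removed from the bound.

\begin{thm}\label{thm:dimfree}
If $X$ is line-independent with $\Ex X_{ij}^2=a_{ij}^2$, then
\[
\Ex\|X\|_{p\to q}\lesssim D_1+D_2+\max_{k\ge0}\sqrt{\Log k}\min_{|I|,|J|\le k}\sigma_*(X_{I^c,J^c}).
\]
\end{thm}

For independent entries $\sigma_*(X_{I^c,J^c})=\max_{i\notin I,j\notin J}|a_{ij}|$, and Theorem~\ref{thm:dimfree} is the upper bound in \eqref{eq:LS}. Our proof does not use \eqref{eq:LS}.

Theorem~\ref{thm:main} comes from a statement about arbitrary covariances. Say that $A$ \emph{dominates} $X$ if for all $i,j,x,y$,
\begin{equation}\label{eq:dom}
\Ex\Bigl(\sum_{l}X_{il}x_l\Bigr)^2\le\sum_la_{il}^2x_l^2,\qquad
\Ex\Bigl(\sum_{l}X_{lj}y_l\Bigr)^2\le\sum_la_{lj}^2y_l^2.
\end{equation}
A line-independent matrix is dominated by the matrix of its standard deviations. Put
\[
\sigma(X)=\max\Bigl\{\sup_{x\in B_p^n}\Ex\|Xx\|_q,\ \sup_{y\in B_{q^*}^m}\Ex\|X^Ty\|_{p^*}\Bigr\}.
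\]

\begin{thm}\label{thm:general}
If $A$ dominates a centered Gaussian matrix $X$, then for every $\ve\in(0,1]$,
\[
\sigma(X)\le\Ex\|X\|_{p\to q}\le\sigma(X)+\ve D+C\ve^{-4/c}\sigma_*(X)\sqrt{\Log(mn)}.
\]
\end{thm}

\begin{rmk}
Two problems remain open. First, we do not prove that $\Ex\|X\|_{p\to q}$ is bounded by $\sigma(X)$ times a power of $\Log(mn)$ for every covariance; in general $D$ may be much larger than $\sigma(X)$. Second, if $p=2$ or $q=2$, we only obtain $\Ex\|X\|_{p\to q}\lesssim D\Log^5(mn)$, see Proposition~\ref{prop:log}. A logarithm is necessary for $p=q=2$, and we do not know whether it is needed when just one exponent equals~$2$.
\end{rmk}

\subsection{Consequences of the main results}

The first consequence is a universal law of large numbers. The Toeplitz example shows that it has no analogue for the spectral norm.

\begin{cor}\label{cor:lln}
For every sequence of line-independent matrices satisfying
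\[
\max_{i,j}|a_{ij}|\Log^{1/c}(mn)=o(D),
\]
we have $\|X\|_{p\to q}/M\to1$ in $L_1$. In particular, for $n\times n$ iid, Toeplitz, Hankel, and circulant Gaussian matrices with entries of variance one,
\[
n^{-1/\rho}\|X\|_{p\to q}\to\gamma_\rho\quad\text{in }L_1,\qquad\rho=\min\{p^*,q\}.
\]
\end{cor}

High moments are determined up to constants without any further assumption.

\begin{cor}\label{cor:moments}
If $X$ is line-independent with $\Ex X_{ij}^2=a_{ij}^2$ and $r\ge\Log(mn)$, then
\[
(\Ex\|X\|_{p\to q}^r)^{1/r}\sim D_1+D_2+\sqrt r\,\sigma_*(X).
\]
\end{cor}

Anderson's inequality compares two Gaussian matrices whose full covariances are ordered. The next result says when it is enough to compare single rows and columns.

\begin{cor}\label{cor:comparison}
The inequality $\Ex\|X\|_{p\to q}\lesssim\Ex\|G_A\|_{p\to q}$ holds for all $A$ and all centered Gaussian $X$ dominated by $A$ if and only if $1/p-1/q\ge1/2$.
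\end{cor}

For convolution operators the method gives a two-sided, dimension-free formula which does not depend on the group.

\begin{cor}\label{cor:group}
Let $\Gamma$ be a countable group, let $(g_u)_{u\in\Gamma}$ be iid standard Gaussians, and let $\rho=\min\{p^*,q\}$. The matrix $X=(a_{ij^{-1}}g_{ij^{-1}})_{i,j\in\Gamma}$ is almost surely bounded from $\ell_p(\Gamma)$ to $\ell_q(\Gamma)$ if and only if $a\in\ell_\rho(\Gamma)$, and then $\Ex\|X\|_{p\to q}\sim\|a\|_\rho$.
\end{cor}

Finally, Gaussian variables may be replaced by bounded ones, such as random signs.

\begin{cor}\label{cor:bounded}
Let $X=\sum_k\xi_kM_k$ be a finite sum, where the $M_k$ are deterministic matrices and the $\xi_k$ are independent, centered, and satisfy $|\xi_k|\le1$. If $A$ dominates $\widetilde X=\sum_kg_kM_k$, then the conclusion of Theorem~\ref{thm:general} holds with $\sigma_*(\widetilde X)$ in place of $\sigma_*(X)$.
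\end{cor}

\subsection{Strategy of the proof of the main results}

Throughout we write $\lambda=\Log(mn)$. For $\tau\in(0,1]$ let
\[
S_\tau(X)=\sup\bigl\{\langle Xx,y\rangle\colon x\in B_p^n\cap\tau B_\infty^n,\ y\in B_{q^*}^m\cap\tau B_\infty^m\bigr\},
\]
so that $S_1(X)=\|X\|_{p\to q}$. Vectors with few coordinates are handled by concentration, for any covariance, and they produce the term $\sigma(X)$. The main point is that pairs of spread-out vectors contribute little.

\begin{prop}\label{prop:key}
If $A$ dominates a centered Gaussian matrix $X$, then for $\tau\in(0,1]$,
\[
\Ex S_\tau(X)\lesssim\tau^{c/2}D+\tau^{-1}\sigma_*(X)\sqrt\lambda .
\]
\end{prop}

We first prove a version with logarithmic losses.

\begin{prop}\label{prop:log}
Let $1<p\le2\le q<\infty$ (so that $c\ge0$). If $A$ dominates a centered Gaussian matrix $X$, then $\Ex S_\tau(X)\lesssim\lambda^5\tau^cD$ for $\tau\in(0,1]$.
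\end{prop}

This follows from a uniform bound on the spectral norms of submatrices. We obtain it by chaining with Maurey's empirical method, in the manner of the restricted isometry estimates of Rudelson and Vershynin \cite{RV} and of Krahmer, Mendelson, and Rauhut \cite{KMR}. Proposition~\ref{prop:log} already takes care of the small entries of $X$. The large entries form a graph of polylogarithmic degree. We localize the supremum to balls of small radius in this graph, using the ball growing technique of \cite{Aw}, and apply Proposition~\ref{prop:log} again inside each ball. Splitting both vectors and entries by size is an idea taken from \cite{LS}.

Theorem~\ref{thm:dimfree} uses the rearrangement of rows and columns introduced in \cite{LvHY}. In \cite{LS} the resulting off-diagonal part is treated by conditioning on independent blocks. Independence is not available here. Instead we use the smoothness of $\ell_p$ norms and show that the cross terms are small by Gaussian integration by parts.

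\subsection{Organization of the paper}

Section~\ref{sect:main} derives Theorems~\ref{thm:main} and \ref{thm:general} from Proposition~\ref{prop:key}, and proves all the corollaries except Corollary~\ref{cor:group}. Section~\ref{sect:dim} contains the proofs of Propositions~\ref{prop:log} and \ref{prop:key}. Theorem~\ref{thm:dimfree} is proved in Section~\ref{sect:dimfree}, and Corollary~\ref{cor:group} in Section~\ref{sect:group}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general} and their corollaries}\label{sect:main}

We use Gaussian concentration \cite[Theorems 5.5 and 5.6]{BLM} in the following form. If $f,f_1,\dots,f_K$ are $L$-Lipschitz functions of a standard Gaussian vector and $r\ge1$, then
\begin{equation}\label{eq:conc}
\Ex\max_{k\le K}|f_k-\Ex f_k|\le L\sqrt{2\ln(2K)},\qquad\|f-\Ex f\|_{L_r}\le CL\sqrt r.
\end{equation}
The supremum of $\langle Xx,y\rangle$ over any subset of $B_p^n\times B_{q^*}^m$ is such a function with $L=\sigma_*(X)$. Also, $\|X\|_\infty\coloneqq\max_{i,j}|X_{ij}|$ satisfies $\Ex\|X\|_\infty\lesssim\sigma_*(X)\sqrt\lambda$.

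If $A$ dominates $X$, then domination is preserved by passing to a submatrix, and by replacing the same entries of $X$ and $A$ with zeros.

We shall often split a vector $x$ from $B_p$ or $B_{q^*}$ \emph{at level $\tau\in(0,1]$}. This means $x=x'+x''$, where $x'$ keeps the coordinates of modulus greater than $\tau$. Then
\begin{equation}\label{eq:split}
|\supp x'|\le\tau^{-2},\qquad\|x'\|_1\le\tau^{-1},\qquad\|x''\|_2\le\tau^c.
\end{equation}

\begin{lem}\label{lem:basic}
If $A$ dominates $X$, then \eqref{eq:weak} holds and
\begin{equation}\label{eq:fixed}
\Ex\|Xx\|_q\le\gamma_qD_2\|x\|_2,\qquad\Ex\|X^Ty\|_{p^*}\le\gamma_{p^*}D_1\|y\|_2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:dom} and the triangle inequality in $\ell_{q/2}$,
\begin{equation}\label{eq:std}
\bigl\|\bigl(\|(Xx)_i\|_{L_2}\bigr)_i\bigr\|_q^2\le\Bigl\|\sum_jx_j^2(a_{ij}^2)_i\Bigr\|_{q/2}\le D_2^2\|x\|_2^2 .
\end{equation}
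This and its analogue for $X^T$ give \eqref{eq:fixed}.

Let $a=\max|a_{ij}|>0$, $x\in B_p^n$, and $y\in B_{q^*}^m$. Split $y$ at level $\tau=\sqrt{a/D}$. Then $\|\langle Xx,y'\rangle\|_{L_2}\le a\|y'\|_1\le D\tau$. The analogue of \eqref{eq:std} and H\"older's inequality give $\|\langle x,X^Ty''\rangle\|_{L_2}\le D_1\|y''\|_2\le D\tau^c$. This proves the first part of \eqref{eq:weak}.

For a random variable $h$ with $\Ex h^2\le1$, all rows and columns of the matrix $H=\Ex hX$ have Euclidean length at most $a$. So $\|H\|_{2\to\infty}\le a$ and $\|H\|_{1\to2}\le a$. By the Riesz--Thorin theorem $\|H\|_{p\to q}\le a$ when $1/p-1/q=1/2$, and hence when $1/p-1/q\ge1/2$. Since $\sigma_*(X)=\sup_h\|\Ex hX\|_{p\to q}$, the second part follows.
\end{proof}

For $L\ge1$ put
\[
\Xi_L=\sup_x\bigl(\|Xx\|_q-\Ex\|Xx\|_q\bigr)+\sup_y\bigl(\|X^Ty\|_{p^*}-\Ex\|X^Ty\|_{p^*}\bigr),
\]
where $x\in B_p^n$ and $y\in B_{q^*}^m$ have at most $L$ nonzero coordinates. Both suprema are nonnegative.

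\begin{lem}\label{lem:sparse}
For every centered Gaussian matrix, $\Ex\,\Xi_L\lesssim\sigma_*(X)\sqrt{L\lambda}$.
\end{lem}

\begin{proof}
The admissible vectors $x$ have a $(mn)^{-1}$-net in the $\ell_p$ norm, of cardinality at most $(3mn^2)^L$. Since $\Ex\|X\|_{p\to q}\le\sum_{i,j}\Ex|X_{ij}|\le mn\,\sigma_*(X)$, passing to the net changes the expected supremum by at most $2\sigma_*(X)$. Now apply \eqref{eq:conc}, and argue in the same way for $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound is trivial. Split $x\in B_p^n$ and $y\in B_{q^*}^m$ at level $\tau$. Then $\langle Xx',y'\rangle\le\tau^{-2}\|X\|_\infty$, $\langle Xx'',y''\rangle\le S_\tau(X)$, and
\[
\langle Xx',y''\rangle+\langle Xx'',y'\rangle\le\sigma(X)\bigl(\|x'\|_p\|y''\|_{q^*}+\|x''\|_p\|y'\|_{q^*}\bigr)+\Xi_{\tau^{-2}}.
\]
As $p\le2$, we have $\|x'\|_p^2+\|x''\|_p^2\le\|x\|_p^p\le1$, and similarly for $y$. So the bracket is at most $1$ by the Cauchy--Schwarz inequality, and
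\begin{equation}\label{eq:det}
\|X\|_{p\to q}\le\sigma(X)+\Xi_{\tau^{-2}}+\tau^{-2}\|X\|_\infty+S_\tau(X).
\end{equation}
Lemma~\ref{lem:sparse} and Proposition~\ref{prop:key} now yield
\[
\Ex\|X\|_{p\to q}\le\sigma(X)+C_0\tau^{c/2}D+C\tau^{-2}\sigma_*(X)\sqrt\lambda
\]
with some $C_0=C_0(p,q)\ge1$. Take $\tau=(\ve/C_0)^{2/c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sigma(X)\le M$ by \eqref{eq:fixed}, and $D\le M$. So the upper bound follows from Theorem~\ref{thm:general}. For the $j$-th column, $(\Ex\|Xe_j\|_q^q)^{1/q}=\gamma_q\|(a_{ij})_i\|_q$. By \eqref{eq:conc} this exceeds $\Ex\|Xe_j\|_q$ by at most $C\max|a_{ij}|$. The same argument for rows completes the lower bound.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:lln} and \ref{cor:moments}]
Under the assumption of Corollary~\ref{cor:lln}, \eqref{eq:weak} gives $\sigma_*(X)\sqrt\lambda=o(M)$, so it suffices to combine Theorem~\ref{thm:main} with \eqref{eq:conc}. The same two facts give the upper bound in Corollary~\ref{cor:moments}. For the lower bound, test the norm on one row, on one column, and on one pair $(x,y)$.
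\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comparison}]
Let $A$ dominate $X$. Take centered Gaussian matrices $X'$ and $X''$ such that $X,X',X''$ are independent and:
\begin{itemize}
\item $X'$ has independent rows, the $i$-th one with covariance $\operatorname{diag}(a_{ij}^2)_j-\Cov((X_{ij})_j)$;
\item $X''$ has independent columns, the $j$-th one with covariance $\operatorname{diag}(a_{ij}^2)_i-\Cov((X_{ij})_i)$.
\end{itemize}
Then $Y=X+X'+X''$ is line-independent, $\Ex Y_{ij}^2\le2a_{ij}^2$, and $\Ex\|X\|_{p\to q}\le\Ex\|Y\|_{p\to q}$ by Jensen's inequality.

Suppose that $1/p-1/q\ge1/2$, and let $a_1^*\ge a_2^*\ge\dots$ be the ordered moduli of the entries of $A$. Delete the rows and columns containing the $k$ largest ones. By \eqref{eq:weak}, the remaining part of $Y$ has weak standard deviation at most $\sqrt2a_{k+1}^*$. Theorem~\ref{thm:dimfree} gives
\[
\Ex\|Y\|_{p\to q}\lesssim D+\max_k\sqrt{\Log k}\,a_{k+1}^*\lesssim D+\Ex\|G_A\|_\infty\lesssim\Ex\|G_A\|_{p\to q}.
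\]

Suppose now that $\kappa=1/p-1/q<1/2$. Let $X$ be block diagonal with $2^d$ independent $d\times d$ Gaussian circulant blocks, and let $A$ be the indicator of these blocks. Testing a block on normalized constant vectors gives a Gaussian variable with standard deviation $d^{1/2-\kappa}$. Hence $\Ex\|X\|_{p\to q}\gtrsim d^{1-\kappa}$. On the other hand, $\Ex\|G_A\|_{p\to q}\lesssim\sqrt d$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Inequality \eqref{eq:det} holds for any integrable random matrix. For every seminorm $\Phi$, symmetrization and the contraction principle give $\Ex\Phi(X)\le\sqrt{2\pi}\,\Ex\Phi(\widetilde X)$. This handles $S_\tau(X)$ and $\|X\|_\infty$. The proof of Lemma~\ref{lem:sparse} carries over, because convex Lipschitz functions of $(\xi_k)$ have subgaussian upper tails above their mean \cite[Theorem 6.10]{BLM}.
\end{proof}

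\section{Dimension dependent bounds}\label{sect:dim}

In this section $A$ dominates a centered Gaussian matrix $X$. We write $X=\sum_{k\le K}g_kM_k$ with $K\le mn$. We need the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tr}: if $\xi_k$ are independent standard Gaussians or symmetric signs, and $H_k$ are $d_1\times d_2$ matrices, then
\begin{equation}\label{eq:nck}
\Ex\Bigl\|\sum_k\xi_kH_k\Bigr\|\le\sqrt{2\ln(d_1+d_2)}\,\max\Bigl\{\Bigl\|\sum_kH_kH_k^T\Bigr\|,\Bigl\|\sum_kH_k^TH_k\Bigr\|\Bigr\}^{1/2}.
\end{equation}
Here and below, a matrix norm without a subscript is the spectral norm.

\subsection{Proof of Proposition~\ref{prop:log}}

For integers $s,t\ge1$ let
\[
N_{s,t}(X)=\max_{|I|\le s,\,|J|\le t}\|X_{I,J}\|.
\]

\begin{lem}\label{lem:submatrices}
Let $a\ge\max|a_{ij}|$, $R_1=\max_i\|(a_{ij})_j\|_2$, and $R_2=\max_j\|(a_{ij})_i\|_2$. Then
\[
\Ex N_{s,t}(X)\lesssim\lambda^2\bigl(\min\{a\sqrt s,R_2\}+\min\{a\sqrt t,R_1\}\bigr).
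\]
\end{lem}

\begin{proof}
By \eqref{eq:dom}, $\Ex\|X^Ty\|_2^2\le R_1^2\|y\|_2^2$ and $\Ex\|Xx\|_2^2\le R_2^2\|x\|_2^2$. So \eqref{eq:nck} gives $\Ex\|X\|\lesssim\sqrt\lambda(R_1+R_2)$, which settles the case $a\sqrt s>R_2$, $a\sqrt t>R_1$. By symmetry it remains to show that
\begin{equation}\label{eq:onesided}
\Ex N_{s,t}(X)\lesssim\lambda^2(a\sqrt s+R),\qquad\text{where }R=\min\{a\sqrt t,R_1\}.
\end{equation}

Let $|z|_t$ be the Euclidean norm of the $t$ coordinates of $z$ that are largest in modulus. Let $\mathcal Y$ be the set of $y\in B_2^m$ with at most $s$ nonzero coordinates. Then $N_{s,t}(X)=\sup_{y\in\mathcal Y}|X^Ty|_t$. Write $X^Ty=T(y)G$, where $G=(g_k)_{k\le K}$ and $T(y)$ is an $n\times K$ matrix depending linearly on $y$. The condition on rows in \eqref{eq:dom} gives $\|T(e_i)\|\le a$. The condition on columns shows that each coordinate of $X^Ty$ has variance at most $a^2\|y\|_2^2$. Hence
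\begin{equation}\label{eq:strong}
\Ex|X^Ty|_t\le\min\bigl\{\sqrt t\,\Ex\|X^Ty\|_\infty,\ \Ex\|X^Ty\|_2\bigr\}\lesssim\sqrt\lambda\,R\|y\|_2 .
\end{equation}

Every $y\in\mathcal Y$ lies in $\sqrt sB_1^m$, so it is the mean of a random vector with values in $\{0,\pm\sqrt se_1,\dots,\pm\sqrt se_m\}$. Let $Z_1,\dots,Z_L$ be independent copies of this vector. Symmetrization and a conditional application of \eqref{eq:nck} give
\[
\Ex\Bigl\|T\Bigl(y-\frac1L\sum_{l\le L}Z_l\Bigr)\Bigr\|\lesssim a\sqrt{s\lambda/L}.
\]
The average takes at most $(2m+1)^L$ values. Taking $L=2^k$ and moving the centers of the resulting cover into $\mathcal Y$, we get maps $\pi_k\colon\mathcal Y\to\mathcal Y$, $k\ge0$, with at most $(2m+1)^{2^k}$ values and
\[
\|T(y-\pi_ky)\|\lesssim a\sqrt{s\lambda}\,2^{-k/2}.
\]
This bound also holds for $\pi_{-1}=0$.

The increment $\pi_ky-\pi_{k-1}y$ takes at most $(2m+1)^{2^{k+1}}$ values and lies in $2B_2^m$. The map $G\mapsto|T(v)G|_t$ is $\|T(v)\|$-Lipschitz. Thus \eqref{eq:conc} and \eqref{eq:strong} yield
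\[
\Ex\sup_{y\in\mathcal Y}|X^T(\pi_ky-\pi_{k-1}y)|_t\lesssim\sqrt\lambda\,R+a\sqrt s\,\lambda .
\]
Let $k_1\ge0$ be the least integer with $2^{k_1}\ge mn$. Then
\[
\Ex\sup_{y\in\mathcal Y}|X^T(y-\pi_{k_1}y)|_t\lesssim a\sqrt{s\lambda/(mn)}\ \Ex\|G\|_2\le a\sqrt{s\lambda}.
\]
Summing over $0\le k\le k_1\lesssim\lambda$ gives \eqref{eq:onesided}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
The entries with $|a_{ij}|\le D/(mn)$ contribute at most $\tau^2D$ to $\Ex S_\tau(X)$. The other entries fall into at most $C\lambda$ classes of the form $a/2<|a_{ij}|\le a$. So we may assume that all nonzero $a_{ij}$ belong to one class, provided we prove the bound with $\lambda^4$ in place of $\lambda^5$.

Now $R_2^2\le(a/2)^{2-q}D^q$, and therefore
\[
\min\{a\sqrt s,R_2\}\le(a\sqrt s)^{1-2/q}R_2^{2/q}\le2Ds^{1/2-1/q}.
\]
The analogous estimate holds for $R_1$, so Lemma~\ref{lem:submatrices} gives
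\begin{equation}\label{eq:Nst}
\Ex N_{s,t}(X)\lesssim\lambda^2D\bigl(s^{1/2-1/q}+t^{1/2-1/p^*}\bigr).
\end{equation}

Let $x,y$ be as in the definition of $S_\tau$. For $s=1,2,4,\dots$, let $y^s$ keep those coordinates of $y$ whose ranks, in decreasing order of modulus, lie in $[s,2s)$. Define $x^t$ in the same way. The vector $y^s$ has at most $s$ nonzero coordinates, each of modulus at most $s^{-1/q^*}$. Together with \eqref{eq:split} this gives
\[
\|y^s\|_2\le\min\{s^{1/q-1/2},\tau^c\},\qquad\|x^t\|_2\le\min\{t^{1/p^*-1/2},\tau^c\}.
\]
Hence
\[
S_\tau(X)\le\sum_{s,t}N_{s,t}(X)\min\{s^{1/q-1/2},\tau^c\}\min\{t^{1/p^*-1/2},\tau^c\}.
\]
There are at most $C\lambda^2$ terms, and by \eqref{eq:Nst} each has expectation at most $C\lambda^2D\tau^c$.
\end{proof}

From now on $p<2<q$ again, so $c>0$, and we put $b=5/c+1/2$. The logarithms can be moved to the weak term.

\begin{cor}\label{cor:crude}
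For $\tau\in(0,1]$ we have $\Ex S_\tau(X)\lesssim\tau^cD+\tau^{-1}\lambda^b\sigma_*(X)$.
\end{cor}

\begin{proof}
Let $x,y$ be as in the definition of $S_\tau$, and split them at level $\tau_0=\tau\lambda^{-5/c}$. Since $\|x\|_2,\|y\|_2\le\tau^c$, inequalities \eqref{eq:fixed} give
\[
\langle Xx,y\rangle\le\|Xx'\|_q+\|X^Ty'\|_{p^*}+S_{\tau_0}(X)\le C\tau^cD+\Xi_{\tau_0^{-2}}+S_{\tau_0}(X).
\]
Apply Lemma~\ref{lem:sparse} and Proposition~\ref{prop:log}.
\end{proof}

\subsection{Degree dependent bounds}

Let $E$ be a set of pairs $(i,j)$ with at most $\Delta$ elements in each row and each column, where $\Delta\ge2$. Say that row $i$ \emph{meets} a set $J$ of columns if $(i,j)\in E$ for some $j\in J$. Two columns are \emph{adjacent} if some row meets both. Let $B(j,r)$ be the ball of radius $r$ around $j$ in this graph, and let $R=\lfloor(2/c)\log_2\Delta\rfloor+1$.

For a matrix $Y$ supported on $E$, let $Y^{(j)}$ be the submatrix formed by the columns from $B(j,R)$ and the rows meeting them. It has at most $\Delta^{2R+2}$ rows and columns. So if $X$ is supported on $E$, Corollary~\ref{cor:crude} gives
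\begin{equation}\label{eq:local}
\Ex S_\tau(X^{(j)})\lesssim\tau^cD+\tau^{-1}\sigma_*(X^{(j)})\Log^{2b}\Delta .
\end{equation}

\begin{lem}\label{lem:balls}
For every deterministic matrix $Y$ supported on $E$ and every $\tau\in(0,1]$,
\[
S_\tau(Y)\le\|Y\|_\infty+2\max_jS_{\sqrt\tau}(Y^{(j)})+3\tau^{c/2}\max_jS_1(Y^{(j)}).
\]
\end{lem}

\begin{proof}
Let $x,y$ be as in the definition of $S_\tau$, and split $x$ at level $\eta=\Delta^{-1/c}$. We have $\|x''\|_2\le1/\Delta$, and $\|Y\|\le\Delta\|Y\|_\infty$ by the Schur test. So $\langle Yx'',y\rangle\le\|Y\|_\infty$, and we may assume that $|x_j|^p\ge\eta^2$ on the support of $x$.

Put $\mu(J)=\sum_{j\in J}|x_j|^p$ and pick $j\in\supp x$. Since $2^R\eta^2>1$, there is $0\le r<R$ with $\mu(B(j,r+1))\le2\mu(B(j,r))$. Let $I$ be the set of rows meeting $B(j,r)$. Rows in $I$ are supported in $B(j,r+1)$, and the other rows vanish on $B(j,r)$. Therefore
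\[
\langle Yx,y\rangle=\langle Y(x\ind_{B(j,r+1)}),y\ind_I\rangle+\langle Y(x\ind_{B(j,r)^c}),y\ind_{I^c}\rangle .
\]
Repeat this step with the second term until the support of $x$ is exhausted. We obtain
\[
\langle Yx,y\rangle=\sum_u\langle Yx^u,y^u\rangle,
\]
where $x^u,y^u$ are restrictions of $x,y$, and each term involves only one submatrix $Y^{(j)}$. The numbers $\alpha_u=\|x^u\|_p\le1$ and $\beta_u=\|y^u\|_{q^*}$ satisfy $\sum\alpha_u^p\le2$ and $\sum\beta_u^{q^*}\le1$. In particular $\sum\alpha_u^2\le2$ and $\sum\beta_u^2\le1$.

If $\alpha_u,\beta_u\ge\sqrt\tau$, then the coordinates of $x^u/\alpha_u$ and $y^u/\beta_u$ have modulus at most $\sqrt\tau$. These terms sum to at most $\sqrt2\max_jS_{\sqrt\tau}(Y^{(j)})$. For the remaining terms note that
\[
\sum_{\alpha_u<\sqrt\tau}\alpha_u^2\le2\tau^c,\qquad\sum_{\beta_u<\sqrt\tau}\beta_u^2\le\tau^c.
\]
By the Cauchy--Schwarz inequality their sum is at most $2\sqrt2\,\tau^{c/2}\max_jS_1(Y^{(j)})$.
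\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Define $\delta\in(0,1]$ by $\delta^{c/2}=\tau^2\lambda^{-b}$. Write $X=Y+Z$, where $Y$ keeps the entries with $|a_{ij}|>\delta D$. By \eqref{eq:weak},
\[
\sigma_*(Z)\le2D\tau^2\lambda^{-b},\qquad\text{hence}\qquad\sigma_*(Y)\le\sigma_*(X)+2D\tau^2\lambda^{-b}.
\]
So Corollary~\ref{cor:crude} gives $\Ex S_\tau(Z)\lesssim\tau^cD$.

The matrix $Y$ is supported on a set $E$ as above, with $\Delta=2\delta^{-\max\{p^*,q\}}$. Thus $\Log\Delta\lesssim\Log(\lambda/\tau)$ and $\Log^{2b}\Delta\lesssim\sqrt{\lambda/\tau}$. We have $\sigma_*(Y^{(j)})\le\sigma_*(Y)$, and there are at most $n$ values of $j$. So \eqref{eq:local} and \eqref{eq:conc} imply
\begin{align*}
\Ex\max_jS_{\sqrt\tau}(Y^{(j)})&\lesssim\tau^{c/2}D+\tau^{-1}\sqrt\lambda\,\sigma_*(Y),\\
\Ex\max_jS_1(Y^{(j)})&\lesssim D+\tau^{-1/2}\sqrt\lambda\,\sigma_*(Y).
\end{align*}
Since $\Ex\|Y\|_\infty\lesssim\sqrt\lambda\,\sigma_*(Y)$, Lemma~\ref{lem:balls} gives
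\[
\Ex S_\tau(Y)\lesssim\tau^{c/2}D+\tau^{-1}\sqrt\lambda\,\sigma_*(Y)\lesssim\tau^{c/2}D+\tau^{-1}\sqrt\lambda\,\sigma_*(X).
\]
It remains to use $S_\tau(X)\le S_\tau(Y)+S_\tau(Z)$. \qed

\section{Theorem \ref{thm:main} implies Theorem \ref{thm:dimfree}}\label{sect:dimfree}

We shall decompose $X$ into three block diagonal matrices and two triangular ones. The latter are controlled by the next proposition, which is applied with $P\in\{p^*,q\}$. In this proposition and its proof, constants depend only on $P$.

\begin{prop}\label{prop:tail}
Let $P>2$, and let $W$ be line-independent with rows $W_i$ and standard deviations $\omega_{ij}$ satisfying $\max_i\|(\omega_{ij})_j\|_P\le1$. Let $N_1\ge2$ and $N_{k+1}\ge N_k^2$ be integers. Let $\emptyset=I_0\subset I_1\subset\dots\subset I_{k_1}=[m]$ satisfy $|I_k|\le N_k$, and suppose that $\omega_{ij}\le N_k^{-P-4}$ for $i\in I_k\setminus I_{k-1}$. Then
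\[
\Ex\sup_{y\in B_2^m}\|W^Ty\|_P\lesssim1 .
\]
\end{prop}

\begin{proof}
Put $F_k=I_k\setminus I_{k-1}$, and let $\phi(z)=|z|^{P-2}z$ act coordinatewise. Write $B_2^I$ for the set of vectors in $B_2^m$ supported on $I$, and define
\[
U_k=\sup_{y\in B_2^{F_k}}\|W^Ty\|_P,\qquad
\Theta_k=\sum_{i\in F_k}\ \sup_{y\in B_2^{I_{k-1}}}|\langle\phi(W^Ty),W_i\rangle|.
\]

\emph{Step 1: a deterministic estimate.} By H\"older's inequality the second derivative of $t\mapsto\|z+tv\|_P^2$ is at most $2(P-1)\|v\|_P^2$. Hence for $\|z\|_P\ge1$,
\begin{equation}\label{eq:smooth}
\|z+v\|_P^2\le\|z\|_P^2+2|\langle\phi(z),v\rangle|+(P-1)\|v\|_P^2 .
\end{equation}
Fix $y\in B_2^m$ and let $z_k=W^T(y\ind_{I_k})$. Then $\sum_k\|z_k-z_{k-1}\|_P^2\le\max_kU_k^2$ and $|\langle\phi(z_{k-1}),z_k-z_{k-1}\rangle|\le\Theta_k$. Let $k_0$ be the last index with $\|z_{k_0}\|_P\le1$. Use the triangle inequality for the step from $k_0$ to $k_0+1$, and \eqref{eq:smooth} for all later steps. This gives
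\[
\|W^Ty\|_P\lesssim1+\max_kU_k+\Bigl(\sum_k\Theta_k\Bigr)^{1/2}.
\]
It suffices to show that $\Ex\max_kU_k\lesssim1$ and $\Ex\Theta_k\lesssim N_k^{-1}$.

\emph{Step 2: the variables $U_k$.} For fixed $y\in B_2^{F_k}$ we have $\Ex\|W^Ty\|_P\le\gamma_P$, as in \eqref{eq:fixed}. The Lipschitz constant of $\|W^Ty\|_P$ is at most $\|y\|_1N_k^{-P-4}\le N_k^{-2}$. A $1/2$-net of cardinality at most $5^{N_k}$ and \eqref{eq:conc} give $\Ex(U_k-2\gamma_P)_+\lesssim N_k^{-1}$. Summing over $k$ we get $\Ex\max_kU_k\lesssim1$.

\emph{Step 3: the cross terms.} Note that $\Theta_1=0$. Fix $k\ge2$, $i\in F_k$, and $y\in B_2^{I_{k-1}}$. Put $\omega=N_k^{-P-4}$, $Z=W^Ty$, and $H=\langle\phi(Z),W_i\rangle$. Write $W_{ij}=\langle w_j,G\rangle$ and $Z_j=\langle\zeta_j,G\rangle$, where $G$ is a standard Gaussian vector. Independence in row $i$ means that the $w_j$ are orthogonal. Independence in column $j$ gives $\zeta_j\perp w_j$. Thus $H=\langle u,G\rangle$, where the vector field $u=\sum_j\phi(Z_j)w_j$ has
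\[
\operatorname{div}u=\sum_j\phi'(Z_j)\langle\zeta_j,w_j\rangle=0 .
\]
For even $r\ge2$, Gaussian integration by parts gives $\Ex H^r=(r-1)\Ex H^{r-2}\langle u,\nabla H\rangle$. By H\"older's inequality,
\begin{equation}\label{eq:ibp}
\|H\|_{L_r}^2\le r\bigl\|\,\|u\|_2\|\nabla H\|_2\bigr\|_{L_{r/2}}.
\end{equation}

Let $V=\max\{\|Z\|_P,\|W_i\|_P\}$. As in \eqref{eq:std}, $\|(\|\zeta_j\|_2)_j\|_P\le1$. So Minkowski's inequality gives $\|V\|_{L_t}\le2\sqrt t$ for $t\ge P$. Orthogonality of the $w_j$ gives
\[
\|u\|_2\le\omega\|\phi(Z)\|_2\le\omega\|\phi(Z)\|_{P^*}\le\omega V^{P-1}.
\]
Moreover, $\nabla H=u+\sum_j\phi'(Z_j)W_{ij}\zeta_j$. H\"older's inequality with exponents $P/(P-2)$, $P$, $P$ shows that $\|\nabla H\|_2\le PV^{P-1}$. Therefore \eqref{eq:ibp} yields
\[
\|H\|_{L_r}\lesssim\sqrt\omega\,r^{P/2}.
\]

Take an $N_k^{-P-2}$-net in $B_2^{I_{k-1}}$ of cardinality at most $(3N_k^{P+2})^{N_{k-1}}\le e^{CN_k}$. The last bound with $r=2N_k$ shows that the expected maximum of $|H|$ over the net is at most $CN_k^{-2}$. Let $\Omega=\sum_{l\in I_{k-1}}\|W_l\|_P$. For $y,\tilde y\in B_2^{I_{k-1}}$, the mean value theorem and H\"older's inequality give
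\[
|\langle\phi(W^Ty)-\phi(W^T\tilde y),W_i\rangle|\le(P-1)\Omega^{P-1}\|W_i\|_P\|y-\tilde y\|_2 .
\]
Since $\Ex\Omega^{P-1}\|W_i\|_P\lesssim N_k^{P-1}$, passing to the net costs at most $CN_k^{-3}$. Summing over $i\in F_k$ gives $\Ex\Theta_k\lesssim N_k^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimfree}]
By homogeneity we may assume that the right-hand side of the asserted bound equals $1$. Let $r=\lceil\max\{p^*,q\}\rceil$, $N_1=4$, and $N_{k+1}=N_k^{r(r+4)+3}$. Choose sets $I_k'$ and $J_k'$ of cardinality at most $N_k/2$ such that
\[
\sigma_*(X_{(I_k')^c,(J_k')^c})\le\Log^{-1/2}(N_k/2),
\]
taking $I_k'=[m]$ and $J_k'=[n]$ for large $k$. Put $I_0=J_0=\emptyset$, $I_1=I_1'$, $J_1=J_1'$, and for $k\ge1$,
\begin{align*}
I_{k+1}&=I_k\cup I_{k+1}'\cup\{i\colon|a_{ij}|>N_k^{-r-4}\text{ for some }j\in J_k\},\\
J_{k+1}&=J_k\cup J_{k+1}'\cup\{j\colon|a_{ij}|>N_k^{-r-4}\text{ for some }i\in I_k\}.
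\end{align*}
As $D\le1$, every row and every column has at most $N_k^{r(r+4)}$ entries with $|a_{ij}|>N_k^{-r-4}$. By induction, $|I_k|,|J_k|\le N_k$.

Let $X^{k,l}$ be the block with rows $I_k\setminus I_{k-1}$ and columns $J_l\setminus J_{l-1}$. If $|k-l|\le1$, this block has at most $N_{k+1}$ rows and columns. It also avoids $I_{h-1}$ and $J_{h-1}$, where $h=\min\{k,l\}$. Since $\ln N_{k+1}\sim\ln N_k$, we get $\sigma_*(X^{k,l})\lesssim(\ln N_k)^{-1/2}$, and Theorem~\ref{thm:main} gives $\Ex\|X^{k,l}\|_{p\to q}\lesssim1$.

For $p\le q$, the norm of a block diagonal matrix is the largest norm of its blocks. By \eqref{eq:conc}, for each $d\in\{-1,0,1\}$,
\[
\Ex\max_k\|X^{k,k+d}\|_{p\to q}\lesssim\max_k\Ex\|X^{k,k+d}\|_{p\to q}+\sum_k(\ln N_k)^{-1/2}\lesssim1 .
\]

The blocks with $l\ge k+2$ form a line-independent matrix $W$ whose entries in rows $I_k\setminus I_{k-1}$ have standard deviation at most $N_k^{-r-4}$. Since $B_{q^*}^m\subset B_2^m$, Proposition~\ref{prop:tail} with $P=p^*$ gives $\Ex\|W\|_{p\to q}\lesssim1$. For the blocks with $k\ge l+2$, apply the same proposition to the transpose, with $P=q$.
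\end{proof}

\section{Estimates for convolution operators}\label{sect:group}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Every row and every column of $X$ is a rearrangement of $(a_ug_u)_u$. Hence $\|X\|_{p\to q}\ge\|(a_ug_u)_u\|_\rho$. This gives the lower bound and the necessity of $a\in\ell_\rho$.

It is enough to prove the upper bound for finitely supported $a$, because then the partial sums of $X$ converge in mean in the operator norm. Since $\|X\|_{p\to q}\le\|X\|_{\rho^*\to\rho}$, we may also assume that $p^*=q$ and $\|a\|_q=1$.

Order the coefficients by decreasing modulus. The first one contributes at most $1$ to the expected norm. For $h\ge0$ let $N_h=2^{2^h}$, and let $X_h$ be the part of $X$ given by the coefficients with ranks in $[N_h,N_h^2)$. Let $d_h$ be the $\ell_q$ norm of these coefficients, so that $\sum_hd_h^q\le1$. Each of them has modulus at most $N_h^{-1/q}$. Put $\tau_h=N_h^{-c/(2q)}$. Then
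\[
\Ex\|X_h\|_\infty\lesssim N_h^{-1/q}\sqrt{\ln N_h},
\]
and by \eqref{eq:weak} every finite submatrix of $X_h$ has weak standard deviation at most $2\tau_h$.

Apply Lemma~\ref{lem:balls} with $\Delta=N_h^2$; its proof works for finitely supported vectors on an infinite index set. Right translations show that all the submatrices $X_h^{(j)}$ coincide up to relabeling, so no maximum over $j$ is needed. Using \eqref{eq:local} we obtain
\[
\Ex S_\tau(X_h)\lesssim\Ex\|X_h\|_\infty+\tau^{c/2}d_h+\tau^{-1/2}\tau_h\Log^{2b}N_h .
\]
The choices $\tau=\tau_h$ and $\tau=1$ give
\begin{equation}\label{eq:levels}
\Ex S_{\tau_h}(X_h)\lesssim\tau_h^{c/2},\qquad\Ex\|X_h\|_{p\to q}\lesssim d_h+\sqrt{\tau_h}.
\end{equation}

Take finitely supported $x,y$ in the unit ball of $\ell_p(\Gamma)=\ell_{q^*}(\Gamma)$. For a given $h$, call a coordinate large, medium, or small if its modulus lies in $(\tau_h,1]$, $(N_h^{-2},\tau_h]$, or $[0,N_h^{-2}]$, respectively. Let $x^h$ and $y^h$ keep the medium coordinates. In $\langle X_hx,y\rangle$, the pairs with no large coordinate contribute at most $S_{\tau_h}(X_h)$. By \eqref{eq:split}, two large coordinates contribute at most $\tau_h^{-2}\|X_h\|_\infty$. Pairs of a large and a small coordinate contribute at most $2\tau_h^{-1}\|X_h\|_\infty$, because each row and column of $X_h$ has at most $N_h^2$ nonzero entries. Thus
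\[
\langle X_hx,y\rangle\le S_{\tau_h}(X_h)+3\tau_h^{-2}\|X_h\|_\infty+\|X_h\|_{p\to q}\bigl(\|x^h\|_p+\|y^h\|_p\bigr).
\]
A coordinate is medium for at most $C$ values of $h$, so $\sum_h(\|x^h\|_p^p+\|y^h\|_p^p)\lesssim1$. By H\"older's inequality,
\[
\Bigl\|\sum_hX_h\Bigr\|_{p\to q}\lesssim\sum_h\bigl(S_{\tau_h}(X_h)+\tau_h^{-2}\|X_h\|_\infty\bigr)+\Bigl(\sum_h\|X_h\|_{p\to q}^q\Bigr)^{1/q}.
\]
The first sum has bounded expectation by \eqref{eq:levels} and the estimate for $\Ex\|X_h\|_\infty$. So does the last term, by \eqref{eq:levels} and the equivalence of moments of Gaussian norms.
\end{proof}

\end{document}
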